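\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Int}{int}

\title{Exotic 4-manifolds from linked corks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twisting a cork which lies in a smooth $4$-ball cannot change the Seiberg-Witten invariants. We show that two such corks produce every exotic copy of a closed $4$-manifold without $1$-handles: each cork lies in a ball and has no effect alone, while twisting both gives the prescribed manifold. With protocorks in place of corks, we obtain links with any number of components, all of whose proper sublinks lie in balls.
\end{abstract}

\maketitle

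\section{Introduction}
A \textit{cork} is a compact contractible $4$-manifold $C$ with an involution $\tau$ of its boundary. If $C$ lies in a $4$-manifold $X$, then \textit{twisting} $C$ means cutting it out and gluing it back by $\tau$. Akbulut \cite{A} found the first cork twist which changes a smooth structure. Curtis-Freedman-Hsiang-Stong \cite{CFHS} and Matveyev \cite{M} proved that any two homeomorphic simply connected closed $4$-manifolds differ by a cork twist, and Akbulut-Matveyev \cite{AM} showed that the cork can be chosen to be Stein.

\vspace{.05in}

The effect of a twist depends on the position of the cork. Akbulut-Yasui obtained small exotic Stein manifolds by attaching handles to corks \cite{AY1}, and different smooth structures from different embeddings of one cork \cite{AY2}. The simplest position is inside a smooth $4$-ball. There a twist can only add a homotopy $4$-sphere as a connected summand, so it preserves the Seiberg-Witten invariants. It might therefore seem that a construction of exotic manifolds by cork twists needs at least one cork which lies in no ball. We show that linking between corks is enough.

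\begin{theorem}\label{th:two}
Let $X$ be a closed connected $4$-manifold which has a handle decomposition without $1$-handles, and let $X'$ be any smooth $4$-manifold homeomorphic to $X$. Then $X$ contains disjoint corks $C_1$ and $C_2$ such that:\\
$(\textnormal{i})$ each of $C_1$ and $C_2$ lies in a smooth $4$-ball in $X$;\\
$(\textnormal{ii})$ twisting only one of them gives $X$;\\
$(\textnormal{iii})$ twisting both gives $X'$.
\end{theorem}

By the theorems of Donaldson and Freedman, every simply connected closed smooth $4$-manifold which is non-spin, or which satisfies the $11/8$-inequality, is homeomorphic to a connected sum of copies of $\pm\mathbf{CP}^2$, $S^2\times S^2$ and $\pm K3$. These sums need no $1$-handles (see \cite{GS}). So all such manifolds are obtained from the standard ones as in Theorem~\ref{th:two}. The theorem comes from the following statement, which says that a knotted cork differs from an unknotted one by a cork twist in a ball.

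\begin{theorem}\label{th:unknot}
Let $X$ be as in Theorem~$\ref{th:two}$, and let $K$ be a contractible $2$-handlebody. Let $e,e':K\to X$ be embeddings with simply connected complements, such that $e(K)$ lies in a smooth $4$-ball. Then $X-e(K)$ contains a cork which lies in a smooth $4$-ball in $X$, and whose twist turns the pair $(X,e)$ into $(X,e')$.
\end{theorem}

A \textit{protocork} is the part of a cork which comes from the middle level spheres of an $h$-cobordism (Definition~\ref{def:proto}). With these pieces the linking can have arbitrarily high order, as for Brunnian links in $S^3$. We can also allow boundary.

\begin{theorem}\label{th:many}
Let $X$ be a compact connected $4$-manifold which has a handle decomposition without $1$-handles, and let $X'$ be $h$-cobordant to $X$ rel boundary. For every $n\geq 1$, the manifold $X$ contains disjoint protocorks $P_1,\dots,P_n$ such that:\\
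$(\textnormal{i})$ the union of any $n-1$ of them lies in a smooth $4$-ball in $X$;\\
$(\textnormal{ii})$ twisting any proper subfamily gives $X$;\\
$(\textnormal{iii})$ twisting all of them gives $X'$.
\end{theorem}

When $1$-handles are present, one contractible submanifold takes the place of the ball. It depends only on $X$.

\begin{theorem}\label{th:general}
Every simply connected compact $4$-manifold $X$ contains a compact contractible $4$-manifold $Z$ with the following property. Theorem~$\ref{th:many}$, and Theorems~$\ref{th:two}$ and~$\ref{th:unknot}$ if $X$ is closed, hold for $X$ when ``lies in a smooth $4$-ball'' is replaced in their conclusions by ``can be isotoped into $Z$''.
\end{theorem}

There are several related results. Akbulut-Yasui \cite{AY2} constructed examples of disjoint corks, and Melvin-Schwartz \cite{MS} realized any finite list of smooth structures by twisting disjoint corks one at a time. In \cite{T}, finite arrays of homotopy $4$-spheres are realized by gluing contractible manifolds. Closest to our theorems, Nersisyan \cite{N} constructed links of two Mazur manifolds in $\#^n\mathbf{CP}^2$ which have standard components and are split topologically but not smoothly. Our theorems show that links of local pieces account for arbitrary changes of the smooth structure. They are structure theorems, and they do not detect new exotic manifolds. We have not been able to make all the pieces in Theorem~\ref{th:many} contractible for $n\geq 3$ (see Remark~\ref{rem:limit}).

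\vspace{.05in}

The use of a second, trivially embedded copy of a cork goes back to Matveyev \cite{M}; see also \cite{AKMR}, \cite{MS}. We describe an isotopy by finger moves and Whitney moves as Quinn does \cite{Q}. The same description was used in \cite{KMPW} to localize exotic diffeomorphisms. The main step here (Theorem~\ref{th:key}) is a piping argument which moves the Whitney disks into a ball. It pushes parts of a given $2$-handlebody out of that ball, and keeps the complement of the $2$-handlebody in the ball simply connected.

\section{Corks and Protocorks}
This section collects the definitions and the known results that we use. Manifolds are smooth and oriented, and homeomorphisms and codimension zero embeddings preserve orientations. Isotopies are ambient and are supported in the interior. A \textit{$2$-handlebody} is a compact connected $4$-manifold built from handles of index at most $2$. Manifolds with identified boundaries are compared by diffeomorphisms rel boundary. For embeddings $e,e'$ of a manifold $K$, a diffeomorphism of pairs $(M,e)\to(M',e')$ is one which carries $e$ to $e'$. As in \cite{MS}, we do not require corks to be Stein.

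\begin{definition}
A cork $(C,\tau)$ is \textit{simple} if $C$ is a $2$-handlebody and both $C\cup_{\mathrm{id}}-C$ and $C\cup_\tau -C$ are diffeomorphic to $S^4$. Deleting an open ball from $-C$ in the double gives the \textit{standard embedding} $C\subset B^4$. Its complement is simply connected, and twisting it gives $B^4$.
\end{definition}

\begin{theorem}[{\cite{CFHS}, \cite{M}, \cite[Theorem 1.16]{MS}}]\label{th:cork}
Let $M$ and $M'$ be simply connected compact $4$-manifolds.\\
$(1)$ If they are $h$-cobordant rel boundary, then $M'$ is obtained by twisting a simple cork in $\Int M$.\\
$(2)$ If they are closed and homeomorphic, then $M'$ is obtained by twisting a simple cork in $M$ whose complement is simply connected.
\end{theorem}

In (1), the decomposition of \cite{CFHS} reduces the claim to contractible $M$, where the theorem of \cite{MS} applies. If $\partial M$ is disconnected, one first deletes arcs which join its components and over which the $h$-cobordism is a product.

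\begin{theorem}[{Kreck \cite[Theorem 2]{K}}]\label{th:kreck}
Let $E$ and $E'$ be simply connected compact $4$-manifolds with identified boundaries, with equal Euler characteristics and equal signatures. Assume that both are non-spin, or that both are spin and induce the same spin structure on the boundary. Then $E\#k(S^2\times S^2)$ and $E'\#k(S^2\times S^2)$ are diffeomorphic rel boundary for some $k\geq1$.
\end{theorem}

\begin{definition}[{cf.\ Ladu \cite{L}}]\label{def:proto}
Let $A=A_1\sqcup\dots\sqcup A_k$ and $B=B_1\sqcup\dots\sqcup B_k$ $(k\geq 1)$ be transverse families of embedded spheres of square zero in a $4$-manifold, with $A_i\cdot B_j=\delta_{ij}$. Join the components of $A\cup B$ by arcs, and let $U$ be a regular neighborhood of the result. Let $P$ and $P'$ be obtained from $U$ by surgery on $A$ and on $B$, respectively, so that $\partial P=\partial P'$. We call $P$ a \textit{protocork}. \textit{Twisting} an embedded copy of $P$ means replacing it with $P'$.
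\end{definition}

The manifold $P$ consists of $k$ copies of $S^1\times B^3$, the thickened planar surfaces $B_j-\nu(A)$, and $1$-handles. The $j$-th planar surface contributes some $1$-handles and a single $2$-handle, whose attaching circle is homologous to the core of the $j$-th $S^1\times B^3$. Hence $P$ is a $2$-handlebody with $H^2(P;\mathbf{Z})=0$.

\begin{lemma}\label{lem:proto}
Let $M$ and $M'$ be simply connected compact $4$-manifolds which are $h$-cobordant rel boundary. Then there are a protocork $P$ and embeddings $e,e':P\to\Int M$ with simply connected complements such that:\\
$(1)$ $e(P)$ lies in a prescribed ball, and twisting $e(P)$ gives $M$;\\
$(2)$ twisting $e'(P)$ gives $M'$;\\
$(3)$ if $M$ is spin, then $e$ and $e'$ induce the same spin structure on $P$.
\end{lemma}
\begin{proof}
Let $e':C\to M$ be the embedding of a simple cork given by Theorem~\ref{th:cork}.(1), and let $e$ be the standard embedding of $C$ in the prescribed ball. Since $C\cup_\tau-C=\partial B^5$, the $5$-ball is an $h$-cobordism rel boundary from $C$ to its twist. Give it a handle decomposition with only $2$- and $3$-handles, at least one of each, which cancel algebraically. In the middle level, let $A$ be the belt spheres of the $2$-handles and $B$ the attaching spheres of the $3$-handles. After Casson's finger moves, the complement of $A\cup B$ is simply connected (\cite{C}; see the proof of \cite[Theorem 1.16]{MS}).

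This gives a protocork $P\subset\Int C$ such that $C-P$ is simply connected, and such that twisting $P$ has the same effect as twisting $C$. Restrict $e$ and $e'$ to $P$. By van Kampen's theorem, both complements have fundamental group $\pi_1(M)=1$. Claim (3) holds because $C$ has only one spin structure.
\end{proof}

\section{Proofs}
\subsection{Localizing $h$-cobordisms}
Here we show that two embeddings of a $2$-handlebody differ by an $h$-cobordism supported in a prescribed region.

\begin{definition}
A \textit{core} of a compact connected $4$-manifold $M$ is a simply connected compact $4$-manifold $Z\subset \Int M$ such that $M$ is obtained from $Z$ by adding a collar and attaching handles of index at least $2$.
\end{definition}

A manifold with a core is simply connected. If $M$ has no $1$-handles, then it has a core which is a ball.

\begin{theorem}\label{th:key}
Let $Z$ be a core of $M$, and let $K$ be a $2$-handlebody with $H^2(K;\mathbf{Z})=0$. Let $e,e':K\to\Int M$ be embeddings with simply connected complements, such that $e(K)$ lies in a ball in $\Int Z$. If $M$ is spin, assume that $e$ and $e'$ induce the same spin structure on $K$.

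Then there are an embedding $e^*$ isotopic to $e$, a compact $4$-manifold $M_1\subset Z-e^*(K)$ with a core $Z_1$, and a manifold $M_1'$ which is $h$-cobordant to $M_1$ rel boundary, such that:\\
$(1)$ replacing $M_1$ with $M_1'$ turns $(M,e^*)$ into $(M,e')$;\\
$(2)$ the union $e^*(K)\cup Z_1$ can be isotoped into $Z$.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{lem:core}
Let $Z$ be a core of $M$, and let $L\subset\Int Z$ be compact.\\
$(1)$ Any finite family of arcs in $\Int M$ can be moved into $\Int Z$ by an isotopy fixing $L$.\\
$(2)$ Any compact embedded surface $F\subset \Int M$ with $\partial F\subset L$ can be moved, by an isotopy fixing $L$, so that it is transverse to $\partial Z$ and $F-\Int Z$ is a union of disjoint disks.
\end{lemma}
\begin{proof}
The cocores of the $3$- and $4$-handles have dimension at most $1$. By general position, we can push the arcs or the surface out of these handles. We can then make the arcs disjoint from the cocores of the $2$-handles, and the surface transverse to them. Push radially away from these cocores, and then across the collar into $\Int Z$. Only parallel copies of the cores of the $2$-handles remain outside $\Int Z$, one for each intersection point of $F$ with a cocore. All of this can be done away from $L$.
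\end{proof}

\begin{lemma}\label{lem:stable}
Under the assumptions of Theorem~$\ref{th:key}$, the embeddings $e$ and $e'$ are isotopic in $N=M\#k(S^2\times S^2)$ for some $k\geq1$. Here the sum is taken away from $e'(K)$ and from the ball containing $e(K)$.
\end{lemma}
\begin{proof}
Let $E$ and $E'$ be the exteriors of $e(K)$ and $e'(K)$. Both boundaries are identified with $\partial M\sqcup-\partial K$, and $\chi(E)=\chi(E')$. Since $H_2(M,E)\cong H^2(K)=0$, the map $H_2(E)\to H_2(M)$ is onto. So $E$ has the same signature and parity as $M$, and the same holds for $E'$. If $M$ is non-spin, then so are $E$ and $E'$. If $M$ is spin, then the spin structures of $E$ and $E'$ agree on the boundary by assumption.

Theorem~\ref{th:kreck} now gives a diffeomorphism $\Psi$ of $N$ with $\Psi\circ e=e'$. Let $b:B^4\to N$ be the ball containing $e(K)$. By the disk theorem, $b$ is isotopic to $\Psi\circ b$. Hence $e$ is isotopic to $e'$.
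\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:key}$]
After an isotopy of $e'$, we can take the connected sum of Lemma~\ref{lem:stable} in $\Int Z$. Then $\widetilde Z=Z\#k(S^2\times S^2)$ is a core of $N$. Let $A$ and $B$ be the families of spheres $S^2\times\mathrm{pt}$ and $\mathrm{pt}\times S^2$ in the new summands. Surgery on either family gives back $M$, with $e$ and $e'$ unchanged. We identify $M$ with the result of surgery on $A$. Thus $N-A$ is the complement of $k$ circles in $M$, and an isotopy of $N$ supported away from $A$ is also an isotopy of $M$.

Choose an isotopy $\Phi_t$ of $N$ with $\Phi_0=\mathrm{id}$ and $\Phi_1\circ e'=e$. Put
\begin{equation*}
\Sigma=\Phi_1(A\cup B).
\end{equation*}
This immersed surface misses $e(K)$, and
\begin{equation}\label{eq:surgery}
\text{surgery on $\Phi_1(B)$ turns $(N,e)$ into $(M,e')$.}
\end{equation}
Property \eqref{eq:surgery} is preserved if we isotope $\Sigma$ in the complement of $e(K)$, or if we apply the same isotopy to $e$ and $\Sigma$. We will use these two operations to move $\Sigma$ into $\widetilde Z$.

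Let $H$ be the union of the $0$- and $1$-handles of $e(K)$, and let $D=\bigsqcup D_i$ be the core disks of its $2$-handles. We can make the $2$-handles as thin as we like, by simultaneous isotopies of $e$ and $e'$. So it is enough to keep surfaces and their isotopies away from $H\cup D$.

\vspace{.05in}

\noindent\textit{Step 1. The surface $\Sigma$ is isotopic in $N-H$ to a surface $\Sigma_1\subset\Int\widetilde Z$.}

The handlebody $H$ is a regular neighborhood of a graph $\Gamma$, so we may work in $N-\Gamma$. After a perturbation, the family $\Phi_t(A\cup B)$ crosses $\Gamma$ at finitely many times. It starts in $\Int\widetilde Z$. It therefore suffices to show that a crossing preserves the property of being isotopic into $\Int\widetilde Z$ in the complement of $\Gamma$.

A crossing pushes a small disk of the surface along an arc $\alpha$ and across an edge of $\Gamma$. It takes place in an arbitrarily thin neighborhood of $\alpha$. Move the surface before the crossing into $\Int\widetilde Z$, and carry $\alpha$ along. By Lemma~\ref{lem:core}.(1), we can then move $\alpha$ into $\Int\widetilde Z$ while fixing the surface and $\Gamma$. The surface after the crossing now lies in $\Int\widetilde Z$ as well.

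\vspace{.05in}

\noindent\textit{Step 2. Whitney disks.}

A generic isotopy from $\Sigma_1$ to $\Sigma$ in $N-H$ changes the intersection with $D$ by finger moves and Whitney moves. Finger moves, and Whitney moves read backwards, are supported near arcs. So we can do all finger moves first, and then do all Whitney moves simultaneously (\cite[\S1.6]{FQ}, \cite[\S4.1]{Q}). By Lemma~\ref{lem:core}.(1), we can take the arcs guiding the finger moves in $\Int\widetilde Z$.

We obtain a surface $\Sigma_2\subset\Int\widetilde Z-H$, and a union $W\subset N-H$ of disjoint embedded framed Whitney disks which pair all points of $\Sigma_2\cap D$. The interior of $W$ misses $\Sigma_2\cup D$. The Whitney moves on $\Sigma_2$ along $W$ give a surface which is isotopic to $\Sigma$ in $N-(H\cup D)$. Each Whitney disk has one boundary arc on $\Sigma_2$ and one on $D$. We call the latter its \textit{$D$-arc}.

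By general position, $W\cap A$ is a finite set of interior points of $W$. Apply Lemma~\ref{lem:core}.(2) with $L=e(K)\cup\Sigma_2\cup A$. We can then assume that
\begin{equation*}
W-\Int\widetilde Z=\delta_1\sqcup\dots\sqcup\delta_m
\end{equation*}
is a union of disks in the interior of $W$. In particular, each Whitney disk meets $\widetilde Z$ in a \textit{connected} planar surface.

Since $e(K)$ lies in a ball in $Z$ and $M-e(K)$ is simply connected, $Z-e(K)$ is simply connected. Hence, for each $i$, there is an immersed sphere
\begin{equation*}
G_i\subset\Int\widetilde Z-(A\cup H)
\end{equation*}
which meets $D$ transversely in a single point, lying on $D_i$. We choose $G=\bigcup G_i$ disjoint from $\partial W$ and transverse to $W$.

\vspace{.05in}

\noindent\textit{Step 3. Moving the Whitney disks into $\widetilde Z$.}

Choose a collar $\partial\widetilde Z\times[0,1]\subset \widetilde Z$, with $\partial\widetilde Z$ at height $1$, which misses $e(K)\cup\Sigma_2\cup A\cup G$ and meets $W$ in the annuli $\partial\delta_j\times[0,1]$. Let $\widetilde Z_0$ be the closure of the rest of $\widetilde Z$, and put
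\begin{equation*}
\delta_j^+=\delta_j\cup(\partial\delta_j\times[\tfrac12,1]).
\end{equation*}
Join each $\partial\delta_j^+$ to an interior point of the $D$-arc of its Whitney disk, by an arc $\alpha_j\subset W$. By the connectedness in Step 2, we can choose these arcs to be disjoint, to descend vertically from height $\frac12$ to height $0$, and then to stay in $\widetilde Z_0$. We also choose them to miss the finite set $W\cap(A\cup G)$. Let $T_j\subset W$ be the union of $\delta_j^+$ and a thin band along $\alpha_j$. The $T_j$ are disjoint disks which miss $H\cup\Sigma_2\cup A\cup G$, and each $T_j$ meets $D$ in a boundary arc $\beta_j$.

Choose a normal vector field of $W$ along $T_j$ which is tangent to $D$ along $\beta_j$, and tangent to the levels of the collar. Use it to thicken $T_j$ to a $3$-ball $T_j\times[-1,1]$ which meets $D$ in $\beta_j\times[-1,1]$. Push $D$ across these $3$-balls. That is, replace each $\beta_j\times[-1,1]$ with the rest of $\partial(T_j\times[-1,1])$, and round the corners. Call the result $D^*=\bigsqcup D_i^*$, and let $W^*$ be the closure of $W-\bigcup T_j$.

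There is an isotopy, supported near $\bigcup T_j$, which carries $(D,W)$ to $(D^*,W^*)$. To see it, extend $W$ slightly beyond $\beta_j$, push the $D$-arc across $T_j$ within this extended surface, and damp out the motion in the normal directions. This isotopy is supported away from $H\cup\Sigma_2\cup A\cup G$. Let $e^*$ be the image of $e$ under it. Then $e^*$ is an embedding into $M$, and it is isotopic to $e$ in $M$.

The Whitney disks $W^*$ lie in $\Int\widetilde Z$. So the Whitney moves on $\Sigma_2$ along $W^*$ give a surface
\begin{equation*}
A^*\cup B^*\subset\Int\widetilde Z-e^*(K),
\end{equation*}
where $A^*$ and $B^*$ are the families corresponding to $\Phi_1(A)$ and $\Phi_1(B)$. By \eqref{eq:surgery},
\begin{equation}\label{eq:surgery2}
\text{surgery on $B^*$ turns $(N,e^*)$ into $(M,e')$.}
\end{equation}

\vspace{.05in}

\noindent\textit{Step 4. The manifolds $M_1$ and $Z_1$.}

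Let $Z_0\subset Z$ be obtained from $\widetilde Z_0$ by surgery on $A$. Let $\nu$ be a thin open regular neighborhood of $H\cup D^*$ which contains $e^*(K)$, and put $M_1=Z-\nu$.

The surface $D_i^*\cap Z_0$ is obtained from $D_i$ by deleting small disks and adding tubes which run along the arcs $\alpha_j$ to $\partial Z_0$. It is therefore connected. Since $Z_0-H$ is simply connected, $\pi_1(Z_0-\nu)$ is normally generated by one meridian of each $D_i^*$. The sphere $G_i$ lies in $Z_0-H$ and still meets $D^*$ in one point, so it kills this meridian. Hence $Z_0-\nu$ is simply connected.

In the collar, $D^*$ consists of one pair of pants for each $j$. Its level set is a single circle below height $\frac12$, and two parallel copies of $\partial\delta_j$ above height $\frac12$. The two are related by a single band, which runs along $\partial\delta_j^+$. Thus, after a perturbation, the only critical points of the height function on $D^*$ in the collar are saddles. Each saddle contributes a $2$-handle to the exterior \cite[Proposition 6.2.1]{GS}. It follows that $M_1$ is obtained from $Z_0-\nu$ by attaching $2$-handles. Hence a slightly shrunken copy $Z_1$ of $Z_0-\nu$ is a core of $M_1$. In particular, $M_1$ is simply connected.

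The part of $T_j$ which lies above height $\frac14$, together with $\delta_j$, is a disk. Push $D^*$ back across the corresponding part of $T_j\times[-1,1]$, for each $j$. This isotopy fixes $Z_0$ and moves $e^*(K)$ into $Z$. Since $Z_1\subset Z_0$, we get (2).

\vspace{.05in}

\noindent\textit{Step 5. The $h$-cobordism.}

The manifold $\widetilde M_1=\widetilde Z-\nu$ contains $A$, $A^*$ and $B^*$. Surgery on $A$ turns it into $M_1$, so it is simply connected. Let $M_1'$ be obtained from $\widetilde M_1$ by surgery on $B^*$. The spheres $A^*$ are geometrically dual to the spheres $B^*$, so $M_1'$ is simply connected too.

The traces of these two surgeries form a cobordism rel boundary from $M_1$ to $M_1'$, with $k$ $2$-handles and $k$ $3$-handles. Since $B^*$ is isotopic to $B$ in $N$, the incidence matrix is $A_i\cdot B_j^*=\delta_{ij}$. The cobordism is therefore an $h$-cobordism. Finally, replacing $M_1\subset M$ with $M_1'$ gives the result of surgery on $B^*\subset N$. So (1) follows from \eqref{eq:surgery2}.
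\end{proof}

\subsection{Linking corks}
Let $X$ be a closed $4$-manifold with a core $Z$. We prove Theorems~\ref{th:two} and~\ref{th:unknot} with the conclusion that each cork can be isotoped into $Z$. When $Z$ is a ball, these are the statements of the introduction.

\begin{proof}[Proof of Theorem~$\ref{th:unknot}$]
After an isotopy, the ball containing $e(K)$ lies in $\Int Z$. Since $K$ is contractible, Theorem~\ref{th:key} applies. By Theorem~\ref{th:cork}.(1), the manifold $M_1'$ is obtained by twisting a cork in $M_1\subset Z-e^*(K)$. This twist turns $(X,e^*)$ into $(X,e')$. Carry the cork along an isotopy from $e^*$ back to the original embedding $e$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:two}$]
By Theorem~\ref{th:cork}.(2), there are a simple cork $(C,\tau)$ and an embedding $e':C\to X$ with simply connected complement, such that twisting $e'(C)$ gives $X'$. Let $e$ be the standard embedding of $C$ in a ball in $\Int Z$, and put $C_1=e(C)$. Let $C_2$ be the cork which Theorem~\ref{th:unknot} gives for $e$ and $e'$. Then (i) holds.

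Twisting only $C_1$ gives $X$, because $C$ is simple. Twisting only $C_2$ gives a manifold diffeomorphic to $X$, by a diffeomorphism which carries $e$ to $e'$. Twisting $C_1$ in this manifold therefore gives $X'$.
\end{proof}

\subsection{Linking protocorks}
The manifold $M_1$ of Theorem~\ref{th:key} again has a core, so the construction can be repeated inside it. Theorem~\ref{th:many} is the case of the next theorem in which $Z$ is a ball.

\begin{theorem}\label{th:induction}
Let $Z$ be a core of $M$, and let $M'$ be $h$-cobordant to $M$ rel boundary. For every $n\geq1$, there are disjoint protocorks $P_1,\dots,P_n\subset\Int M$ such that:\\
$(1)$ the union of any proper subfamily can be isotoped into $Z$;\\
$(2)$ twisting any proper subfamily gives $M$;\\
$(3)$ twisting all of them gives $M'$.
\end{theorem}
\begin{proof}
We use induction on $n$, for all triples $(M,Z,M')$ at once. Take $P$, $e$ and $e'$ from Lemma~\ref{lem:proto}, with the prescribed ball in $\Int Z$. For $n=1$, put $P_1=e'(P)$.

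For $n\geq2$, apply Theorem~\ref{th:key} with $K=P$, and put $P_1=e^*(P)$. Let $P_2,\dots,P_n\subset\Int M_1$ be given by the induction hypothesis for $(M_1,Z_1,M_1')$.

(1) A subfamily which omits $P_1$ lies in $M_1\subset Z$. Suppose that a subfamily omits some $P_j$ with $j\geq 2$. An isotopy supported in $\Int M_1$ moves its members other than $P_1$ into $Z_1$, and fixes $P_1$. Now apply Theorem~\ref{th:key}.(2).

(2) Twisting a proper subfamily of $P_2,\dots,P_n$ does not change $M_1$ rel boundary. So it does not change the pair $(M,e^*)\cong(M,e)$, and we get $M$ whether or not $P_1$ is twisted as well. Twisting exactly $P_2,\dots,P_n$ gives the pair $(M,e')$, whose underlying manifold is $M$.

(3) Twisting $P_1$ in this last pair gives $M'$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:general}$]
By the arguments above, it suffices to find a contractible core of $X$. We use the construction in \cite[\S4]{AM}. Take a handle decomposition of $X$ with one $0$-handle. The attaching circles of the $2$-handles normally generate the free group on the $1$-handles. For each generator, introduce a cancelling $2$/$3$-handle pair, and slide the new $2$-handle over the old ones until its attaching circle represents that generator. The union of the $0$-handle, the $1$-handles and the new $2$-handles is contractible, and all other handles have index at least $2$. A slightly shrunken copy of this union is the required core.
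\end{proof}

Finally, we note that the conditions on balls cannot be improved.

\begin{corollary}
The $K3$ surface contains two disjoint contractible $4$-manifolds, each of which lies in a smooth ball, while their union does not. For every $n\geq2$, it contains $n$ disjoint protocorks, any $n-1$ of which lie in a smooth ball, while all $n$ do not.
\end{corollary}
\begin{proof}
Let $X'$ be homeomorphic to $K3$ and have a non-zero Seiberg-Witten basic class, for example the result of knot surgery with the trefoil \cite{FS}. It is $h$-cobordant to $K3$ by Wall's theorem (see \cite{GS}). Apply Theorems~\ref{th:two} and~\ref{th:many}. If the whole link lay in a ball, then $X'$ would be the connected sum of $K3$ and a homotopy $4$-sphere. Such a sum has the same Seiberg-Witten invariants as $K3$ \cite{KMT}, whose only basic class is zero.
\end{proof}

\begin{remark}\label{rem:limit}
To run the induction with corks in place of protocorks, one would need a cork in $M_1$ whose complement in $M_1$ is simply connected. Theorem~\ref{th:cork}.(2) provides this only for closed manifolds. We do not know whether Theorem~\ref{th:many} holds with all pieces contractible when $n\geq3$, or whether $Z$ in Theorem~\ref{th:general} can always be a ball.
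\end{remark}

\end{document}
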